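\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof of the Iteration Bound for \texorpdfstring{$\ell_p$}{lp}-Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Adil, Kyng, Peng and Sachdeva states that, for $p\ge 2$, the function $d^\top x+\|Mx\|_2^2+\|Nx\|_p^p$ can be minimized over an affine subspace to additive error $\epsilon$ with $O(p\,m^{(p-2)/(3p-2)}\log(\Gamma_0/\epsilon))$ linear system solves. Here $m$ is the number of rows and $\Gamma_0$ is the initial error. We give a short, self-contained proof. Our inner loop has a single rule: solve a weighted least squares problem, and multiply the weight of every coordinate that is too large by $4$. At the end it averages half of the iterates. The exponent $(p-2)/(3p-2)$ comes from summing a geometric series in each coordinate. The proof needs no multiplicative weights analysis, no width parameters and no reduction between norms, and all its constants are independent of $p$.
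\end{abstract}

\section{Introduction}

In $\ell_p$-regression one looks for a point of least $\ell_p$-norm in an affine subspace. We study the general form considered by Adil, Kyng, Peng and Sachdeva \cite{AKPS22},
\begin{equation}\label{eq:main}
\min_{Ax=b}\quad f(x)=d^\top x+\|Mx\|_2^2+\|Nx\|_p^p ,
\end{equation}
where $p\ge2$, $x\in\R^n$, and $N$ has $m$ rows. As they do, we assume that $b\in\operatorname{im}A$ and that $d$ is orthogonal to $\ker A\cap\ker M\cap\ker N$. Then $f$ is constant along this common kernel and coercive in the remaining feasible directions, so a minimizer $x^\star$ exists. We call $x$ an \emph{$\epsilon$-approximate solution} if $Ax=b$ and $f(x)\le f(x^\star)+\epsilon$.

For $p=2$ the problem is a linear system. For larger $p$, the cost of an algorithm is usually measured by the number of linear systems it solves, and a \emph{high-accuracy} algorithm is one for which this number is polylogarithmic in $1/\epsilon$. Up to logarithms and factors depending on $p$, interior point methods need $\sqrt m$ solves \cite{NN94}, and the homotopy method of \cite{BCLL18} needs $m^{1/2-1/p}$. The works \cite{AKPS19,APS19,AS20,ABKS21}, unified in \cite{AKPS22}, lowered the count to $m^{(p-2)/(3p-2)}\le m^{1/3}$ with a linear dependence on $p$.

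That proof is long. It combines a two-sided estimate for $|t|^p$, a search over the value of a linear term, a multiplicative weights method with two kinds of steps and four tuned parameters, and a reduction from the $p$-norm to the $\log m$-norm. Ene, Nguyen and Vladu \cite{ENV25} later reached the same exponent with a lighter method, though with a weaker stated bound. Theirs is the simplest earlier approach that we know.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{AKPS22} (Theorem 1.1 there).

\begin{theorem}\label{thm:main}
Let $p\ge2$ and $\epsilon>0$. Given $x^{(0)}$ with $Ax^{(0)}=b$, a deterministic algorithm computes an $\epsilon$-approximate solution to Problem \eqref{eq:main} using
\[
O\left(p\,m^{\frac{p-2}{3p-2}}\log\left(2+\frac{f(x^{(0)})-f(x^\star)}{\epsilon}\right)\right)
\]
calls to a linear system solver. The implied constant is absolute.
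\end{theorem}

The term $2$ only keeps the logarithm positive when $x^{(0)}$ is already nearly optimal. In \cite{AKPS22}, $m$ is the larger of the row counts of $M$ and $N$, so the bound above implies the one stated there. The detailed form of their result (Theorem 4.1 of the arXiv version) has a further factor $\log p\log m$, assumes $p\le\operatorname{poly}(m)$, and takes an upper bound on the initial error as input. We need none of these.

The proof consists of four short lemmas and two deductions from them, and it quotes no earlier result. It also gives the usual consequence for pure $\ell_p$ objectives (Corollary \ref{cor:pure}). We do not treat the other results of \cite{AKPS22}, such as inverse maintenance.

\subsection{Technical Overview}

\paragraph{Overall $\log\frac1\epsilon$ Convergence.}
We use the iterative refinement scheme of \cite{AKPS19,APS19}. Suppose the error at $x$ is at least $\nu$. Then a multiple of $x-x^\star$ has inner product $\nu$ with the gradient, and it is small both in the Hessian norm and in the $\ell_p$-norm. This follows from monotonicity of the gradient, so we never need a lower bound on the Taylor remainder of $|t|^p$. Any direction with the same properties, up to constants, lowers $f$ by $\Omega(\nu/p)$. We double $\nu$ when a step succeeds and halve it when a step fails.

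\paragraph{Solving the Residual Problem.}
To find such a direction, we replace the $\ell_p$ term by $\sum_i r_iz_i^2$, where $z$ is the vector whose $\ell_p$-norm we want to control. The weights $r_i$ are called \emph{resistances}. After each solve, we call a coordinate \emph{heavy} if $|z_i|^{p-2}\ge4^{p-1}r_i$, and we quadruple its resistance. The other coordinates are harmless, since on them $\sum|z_i|^p$ is controlled by the least squares objective. The heavy coordinates carry only $O(1)$ energy $\sum r_iz_i^2$ over the \emph{whole run}. So among $2T$ rounds there are $T$ in which they carry $O(1/T)$.

\paragraph{The Exponent.}
Resistances start at $m^{-(p-2)/p}$, so in each of these $T$ rounds the heavy part of $z$ has norm $O(m^{(p-2)/(2p)}T^{-1/2})$. If the heavy parts had disjoint supports, averaging them would shrink the $\ell_p$-norm by another factor $T^{1-1/p}$. The result would be $O(1)$ for $T=m^{(p-2)/(3p-2)}$. The supports need not be disjoint. However, each time a coordinate is heavy, the value it can take for a given amount of energy is halved. Overlaps therefore cost only a factor $1+\frac12+\frac14+\dots=2$. This observation, Lemma \ref{lem:heavy}, is the main new step.

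\subsection{Related Works}

\paragraph{Iterative Refinement.}
The reduction to an $\ell_2^2+\ell_p^p$ residual problem is due to \cite{AKPS19}, and its version with $O(p\log\frac1\epsilon)$ steps appears in \cite{APS19,AKPS22}. Section \ref{sec:refine} is a shorter derivation of that reduction. In particular, Lemma \ref{lem:upper} is their upper bound with different constants. The scalar identity in Lemma \ref{lem:direction} is classical in the theory of the $p$-Laplacian \cite{Lin06}.

\paragraph{Width Reduction.}
Raising the resistances of large coordinates and charging this to the electrical energy is an idea of Christiano, Kelner, M\k{a}dry, Spielman and Teng \cite{CKM+11}. It was carried over to regression in \cite{CMMP13,AKPS19}. In these works it speeds up a multiplicative weights method. Inequality \eqref{eq:gain} below is a case of the standard energy increase lemma from this line of work (see \cite[Lemma C.1]{AKPS22}), and we include a direct proof.

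\paragraph{Reweighted Least Squares.}
The closest works are \cite{EV19}, for $\ell_1$ and $\ell_\infty$, and \cite{ENV25}, for $\ell_p$. We take three ideas from them: update only the coordinates above a threshold, let the gain in energy pay for the growth of the resistances, and average a subset of the iterates.

The residual solver of \cite{ENV25} multiplies each resistance by a factor computed from the size of the violation and the current norm of the resistances. It compares these factors with a width threshold to decide which iterates to average, and it can exit in three ways. Its approximation factor involves $p/(p-2)$, and a separate routine is used for $p$ near $2$. For the pure problem in dimension $m$, their stated bound is $O(p^2\log m\log\frac m\epsilon)$ subproblems of $O(m^{(p-2)/(3p-2)})$ solves each. Our solver multiplies by a constant, runs for a fixed number of rounds, and is the same for every $p>2$. The constant multiplier is what makes Lemma \ref{lem:heavy} available.

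\paragraph{Acceleration.}
Accelerated proximal methods give another route to such rates \cite{CJJ+20,JLS22,ABJS24}, and \cite{JLS22} replaces $m$ by the rank using Lewis weights. These methods need a further inner solver for each proximal step, and their bounds carry additional logarithmic factors.

\subsection{Organization of Paper}
Section \ref{sec:refine} reduces Problem \eqref{eq:main} to a residual problem. Section \ref{sec:solver} solves the residual problem and completes the proof of Theorem \ref{thm:main}.

\section{Iterative Refinement for \texorpdfstring{$\ell_p$}{lp}-norms}\label{sec:refine}

When $p=2$, one linear system gives $x^\star$. From now on let $p>2$. Then $f$ is convex and twice continuously differentiable, with
\[
\nabla^2f(x)=2M^\top M+p(p-1)\,N^\top\Diag(|Nx|^{p-2})\,N .
\]
We analyze the following algorithm, whose terms are defined in Section \ref{sec:prelim}.

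\begin{algorithm}[H]
\caption{Iterative Refinement}\label{alg:outer}
\begin{algorithmic}[1]
\State $x\gets x^{(0)}$, \ $\nu\gets\epsilon$
\While{$\nu\ge\epsilon$}
\State $(\cS,Q,B)\gets$ the residual problem at $(x,\nu)$
\If{$\cS=\emptyset$} \Return $x$ \EndIf
\State $x'\gets x-\frac{1}{300p}\,\textsc{ResidualSolver}(\cS,Q,B)$
\If{$f(x')\le f(x)-\frac{\nu}{600p}$}
\State $x\gets x'$, \ $\nu\gets2\nu$ \Comment{success}
\Else
\State $\nu\gets\nu/2$ \Comment{failure}
\EndIf
\EndWhile
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:outer}
Let $\Gamma_0=f(x^{(0)})-f(x^\star)$. With any residual solver, Algorithm \ref{alg:outer} returns an $\epsilon$-approximate solution to \eqref{eq:main} after $O(p\log(2+\Gamma_0/\epsilon))$ iterations.
\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}

\begin{definition}[Residual Problem]\label{def:res}
For a feasible $x$ and $\nu>0$, the residual problem at $(x,\nu)$ is the triple
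\[
\cS=\{\Delta: A\Delta=0,\ \nabla f(x)^\top\Delta=\nu\},\qquad
Q=\frac{\nabla^2f(x)}{2p\nu},\qquad
B=\frac12\Big(\frac p\nu\Big)^{1/p}N .
\]
It is \emph{satisfiable} if some $u\in\cS$ has $u^\top Qu\le1$ and $\|Bu\|_p\le1$.
\end{definition}

\begin{definition}[Residual Solver]\label{def:solver}
A residual solver takes a residual problem with $\cS\neq\emptyset$ and returns a point $\Delta\in\cS$. If the problem is satisfiable, this point must obey $\Delta^\top Q\Delta\le3$ and $\|B\Delta\|_p\le8$.
\end{definition}

\subsection{Bounding the Change in Objective}

The first lemma says that a good direction exists. The second bounds the objective after a step.

\begin{lemma}\label{lem:direction}
If $x$ is feasible and $0<\nu\le f(x)-f(x^\star)$, then the residual problem at $(x,\nu)$ is satisfiable.
\end{lemma}

\begin{proof}
For real $s,t$, put $\sigma=|s|^{p-2}$ and $\tau=|t|^{p-2}$. Then
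\[
2(\sigma s-\tau t)(s-t)=(\sigma+\tau)(s-t)^2+(\sigma-\tau)(s^2-t^2)\ \ge\ (\sigma+\tau)(s-t)^2 .
\]
Let $v=x-x^\star$ and $\gamma=\nabla f(x)^\top v$. By convexity, $\gamma\ge f(x)-f(x^\star)\ge\nu$. Since $Av=0$, optimality gives $\nabla f(x^\star)^\top v=0$. Applying the scalar inequality to each coordinate of $Nx$ and $Nx^\star$,
\[
\gamma=\big(\nabla f(x)-\nabla f(x^\star)\big)^\top v\ \ge\ 2\|Mv\|_2^2+\frac p2\sum_i\big(|Nx|_i^{p-2}+|Nx^\star|_i^{p-2}\big)(Nv)_i^2 .
\]
Comparing with the Hessian gives $v^\top\nabla^2f(x)v\le2p\gamma$. Also, one of $|Nx|_i$ and $|Nx^\star|_i$ is at least $|Nv|_i/2$, so $\|Nv\|_p^p\le2^p\gamma/p$. Thus $v^\top Qv$ and $\|Bv\|_p^p$ are both at most $\gamma/\nu$. As $\nu/\gamma\le1$, the point $u=(\nu/\gamma)v\in\cS$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $x,\delta\in\R^n$,
\[
f(x-\delta)\le f(x)-\nabla f(x)^\top\delta+\tfrac32\,\delta^\top\nabla^2f(x)\delta+\tfrac12\,p^p\|N\delta\|_p^p .
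\]
\end{lemma}

\begin{proof}
Let $y$ lie on the segment from $x$ to $x-\delta$. A convex combination of two numbers is at most the larger one, so
\[
|Ny|_i\le|Nx|_i+|N\delta|_i\le\max\Big\{\tfrac{p}{p-1}|Nx|_i,\ p\,|N\delta|_i\Big\}.
\]
Since $(\frac p{p-1})^{p-2}\le3$, we get $|Ny|_i^{p-2}\le3|Nx|_i^{p-2}+p^{p-2}|N\delta|_i^{p-2}$. Hence
$\delta^\top\nabla^2f(y)\delta\le3\,\delta^\top\nabla^2f(x)\delta+p^p\|N\delta\|_p^p$, and the claim follows from Taylor's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:outer}}

\begin{proof}
The point $x$ stays feasible, and its error $\Gamma=f(x)-f(x^\star)$ never increases. We first show that an iteration with $\nu\le\Gamma$ succeeds. By Lemma \ref{lem:direction} and Definition \ref{def:solver}, the solver returns $\Delta$ with
\[
\nabla f(x)^\top\Delta=\nu,\qquad\Delta^\top\nabla^2f(x)\Delta\le6p\nu,\qquad\|N\Delta\|_p^p\le16^p\nu/p .
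\]
Lemma \ref{lem:upper} with $\delta=\Delta/(300p)$ now gives
\[
f(x)-f(x')\ \ge\ \frac\nu p\left(\frac1{300}-\frac9{300^2}-\frac12\Big(\frac{16}{300}\Big)^p\right)\ \ge\ \frac\nu p\cdot\frac{300-9-128}{300^2}\ \ge\ \frac{\nu}{600p}.
\]
So a failure implies $\Gamma<\nu$. The loop ends either with a failure at $\nu=\epsilon$, in which case $\Gamma<\epsilon$, or with $\cS=\emptyset$. In the latter case $\nabla f(x)\perp\ker A$, and $x$ is optimal.

It remains to count iterations. Since $\nu$ starts at $\epsilon$ and the loop stops once $\nu<\epsilon$, failures outnumber successes by at most one. From the first failure on, we always have $\Gamma<2\nu$. Hence successes with $\Gamma\ge2\nu$ occur only during the initial doubling of $\nu$, and there are at most $\log_2(1+\Gamma_0/\epsilon)$ of them. Every other success has $\Gamma+\epsilon\le3\nu$, so it multiplies $\Gamma+\epsilon$ by at most $1-\frac1{1800p}$. As $\Gamma+\epsilon\ge\epsilon$, this happens at most $1800p\ln(1+\Gamma_0/\epsilon)$ times.
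\end{proof}

\section{Fast Reweighting Algorithm for \texorpdfstring{$\ell_p$}{lp}-norms}\label{sec:solver}

We now construct a residual solver. The construction uses only that $\cS$ is a nonempty affine subspace, that $Q$ is positive semidefinite, and that $B$ has $m$ rows.

\begin{theorem}\label{thm:inner}
Algorithm \ref{alg:inner} is a residual solver. It solves $2\lceil m^{\frac{p-2}{3p-2}}\rceil$ weighted least squares problems.
\end{theorem}

\begin{algorithm}[H]
\caption{Solving the Residual Problem}\label{alg:inner}
\begin{algorithmic}[1]
\Procedure{ResidualSolver}{$\cS,Q,B$}
\State $T\gets\lceil m^{\frac{p-2}{3p-2}}\rceil$, \ and $r_i\gets m^{-\frac{p-2}{p}}$ for all $i$
\For{$t=1,\dots,2T$}
\State $\Delta^{(t)}\gets\arg\min_{\Delta\in\cS}\ \Delta^\top Q\Delta+\sum_ir_i(B\Delta)_i^2$, \ and $z\gets B\Delta^{(t)}$\label{line:solve}
\State $H_t\gets\{i:|z_i|^{p-2}\ge4^{p-1}r_i\}$, \ and $e_t\gets\sum_{i\in H_t}r_iz_i^2$ \Comment{heavy coordinates, their energy}
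\State $r_i\gets4r_i$ for all $i\in H_t$
\EndFor
\State \Return the average of $\Delta^{(t)}$ over the $T$ rounds with the smallest $e_t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Notation.}
Ties in the algorithm are broken arbitrarily. Let $r^{(t)}$ be the resistances at the start of round $t$, and let $r^{(2T+1)}$ be the final ones. Define
\[
\cE_t(\Delta)=\Delta^\top Q\Delta+\sum_ir_i^{(t)}(B\Delta)_i^2,\qquad\Psi_t=\min_{\Delta\in\cS}\cE_t(\Delta).
\]
The minimum is attained because $\cE_t$ is a positive semidefinite quadratic form. Write $z^{(t)}=B\Delta^{(t)}$, and let $h^{(t)}$ agree with $z^{(t)}$ on $H_t$ and vanish elsewhere.

\subsection{Analysis of Algorithm \ref{alg:inner}}

The analysis rests on two lemmas, which we prove after deriving the theorem from them.

\begin{lemma}\label{lem:energy}
If the residual problem is satisfiable, then $\sum_{t=1}^{2T}e_t\le4$, and $\Psi_t\le3$ for all $t$.
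\end{lemma}

\begin{lemma}\label{lem:heavy}
For every nonempty set $G$ of rounds,
\[
\Big\|\sum_{t\in G}h^{(t)}\Big\|_p\le2\,m^{\frac{p-2}{2p}}\Big(\sum_{t\in G}e_t^{p/2}\Big)^{1/p}.
\]
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:inner}}

\begin{proof}
Let $G$ be the set of the $T$ selected rounds, and let $\bar\Delta$ be the output. It is an average of points of $\cS$, so it lies in $\cS$. Assume the problem is satisfiable. By Lemma \ref{lem:energy}, each iterate has $(\Delta^{(t)})^\top Q\Delta^{(t)}\le\Psi_t\le3$. By convexity, $\bar\Delta^\top Q\bar\Delta\le3$.

Outside $H_t$ we have $|z_i^{(t)}|^{p-2}<4^{p-1}r_i^{(t)}$. Therefore, in every round,
\[
\|z^{(t)}-h^{(t)}\|_p^p\le4^{p-1}\sum_ir_i^{(t)}(z_i^{(t)})^2\le4^{p-1}\Psi_t\le4^p .
\]
Each $t\in G$ has $e_t\le4/T$, because the $T$ discarded values are at least $e_t$ and sum to at most $4$. The triangle inequality and Lemma \ref{lem:heavy} give
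\[
\|B\bar\Delta\|_p\ \le\ 4+\frac1T\Big\|\sum_{t\in G}h^{(t)}\Big\|_p
\ \le\ 4+\frac2T\,m^{\frac{p-2}{2p}}\,T^{\frac1p}\sqrt{\frac4T}
\ =\ 4+4\Big(\frac{m^{p-2}}{T^{3p-2}}\Big)^{\frac1{2p}}\ \le\ 8 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:energy}}

\begin{proof}
We bound the growth of $\Psi_t$ from below and from above. Fix a round $t$, and write $r=r^{(t)}$ and $z=z^{(t)}$. Since $\Delta^{(t)}$ minimizes $\cE_t$ over the affine subspace $\cS$, every $\Delta\in\cS$ satisfies the Pythagorean identity $\cE_t(\Delta)=\Psi_t+\cE_t(\Delta-\Delta^{(t)})$. With $y=B\Delta$, it follows that
\[
\cE_{t+1}(\Delta)=\cE_t(\Delta)+3\sum_{i\in H_t}r_iy_i^2\ \ge\ \Psi_t+\sum_{i\in H_t}r_i\big((y_i-z_i)^2+3y_i^2\big).
\]
Now $(y_i-z_i)^2+3y_i^2=(2y_i-\frac12z_i)^2+\frac34z_i^2$, and hence
\begin{equation}\label{eq:gain}
\Psi_{t+1}\ge\Psi_t+\tfrac34e_t .
\end{equation}

For the upper bound, let $q=\frac p{p-2}$, the exponent dual to $\frac p2$. Raise the condition $|z_i|^{p-2}\ge4^{p-1}r_i$ to the power $\frac2{p-2}$ and multiply by $r_i$. This shows that $r_iz_i^2\ge4(4r_i)^q$ for $i\in H_t$. Thus round $t$ increases $\|r\|_q^q$ by at most $e_t/4$, and initially $\|r\|_q^q=1$. Put $E=\sum_{t=1}^{2T}e_t$, and let $u$ be as in Definition \ref{def:res}. By H\"older's inequality and $\|r^{(t)}\|_q\ge1$, for every $t\le2T+1$,
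\[
\Psi_t\le\cE_t(u)\le1+\|r^{(t)}\|_q\,\|Bu\|_p^2\le1+\|r^{(t)}\|_q^q\le2+\tfrac14E .
\]
Summing \eqref{eq:gain} and using $\Psi_1\ge0$, we get $\frac34E\le\Psi_{2T+1}\le2+\frac14E$. So $E\le4$ and $\Psi_t\le3$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:heavy}}

\begin{proof}
Let $c_i^{(t)}=(r_i^{(t)})^{1/2}\,|h_i^{(t)}|$, so that $\|c^{(t)}\|_p\le\|c^{(t)}\|_2=e_t^{1/2}$. Let $\rho=m^{-(p-2)/p}$ and fix a coordinate $i$. In the successive rounds in which $i$ is heavy, its resistance is $\rho,4\rho,16\rho,\dots$, and in all other rounds $h^{(t)}_i=0$. Therefore
\[
\sum_{t\in G}|h_i^{(t)}|\ \le\ \rho^{-1/2}\Big(1+\frac12+\frac14+\cdots\Big)\max_{t\in G}c_i^{(t)}\ \le\ 2\rho^{-1/2}\Big(\sum_{t\in G}(c_i^{(t)})^p\Big)^{1/p}.
\]
Taking $p$-th powers and summing over $i$,
\[
\Big\|\sum_{t\in G}h^{(t)}\Big\|_p^p\le(2\rho^{-1/2})^p\sum_{t\in G}\|c^{(t)}\|_p^p\le(2\rho^{-1/2})^p\sum_{t\in G}e_t^{p/2}.\qedhere
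\]
\end{proof}

\subsection{Complete Algorithm for \texorpdfstring{$\ell_p$}{lp}-Regression}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:outer} with Algorithm \ref{alg:inner} as its residual solver. By Theorems \ref{thm:outer} and \ref{thm:inner}, it is correct and executes Line \ref{line:solve} of Algorithm \ref{alg:inner} at most $O(p\,m^{(p-2)/(3p-2)}\log(2+\Gamma_0/\epsilon))$ times.

Each execution is one linear system solve. Indeed, the matrix $Q+B^\top\Diag(r)B$ is a positive multiple of $K=M^\top M+N^\top DN$ for a positive diagonal matrix $D$. So the minimizers are the vectors $\Delta$ that, for some $\lambda$ and $\mu$, solve
\[
K\Delta+A^\top\lambda+\mu\nabla f(x)=0,\qquad A\Delta=0,\qquad\nabla f(x)^\top\Delta=\nu .
\]
This system is consistent exactly when $\cS\neq\emptyset$, so it also performs the emptiness test in Algorithm \ref{alg:outer}.
\end{proof}

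These are the same kind of systems as in \cite{AKPS22}, and as there we count exact solves in real arithmetic. The remaining work per solve is a constant number of matrix--vector products and entrywise operations.

\subsection{Pure \texorpdfstring{$\ell_p$}{lp} Objectives}

For completeness, we combine Theorem \ref{thm:main} with the homotopy on $p$ from \cite[Section 2.2]{AKPS22}. Write $\OPT_s=\min_{Ax=b}\|Nx\|_s^s$.

\begin{corollary}\label{cor:pure}
Let $p\ge2$ and $0<\epsilon\le1$. One can compute a feasible $x$ with $\|Nx\|_p^p\le(1+\epsilon)\OPT_p$ using $O(p\,m^{\frac{p-2}{3p-2}}\log\frac{2m}\epsilon)$ calls to a linear system solver.
\end{corollary}

\begin{proof}
Suppose $x$ is feasible with $\|Nx\|_s^s\le2\OPT_s$, and let $s<s'\le2s$. If $y$ attains $\OPT_{s'}$, then
\[
\|Nx\|_{s'}^{s'}\le\|Nx\|_s^{s'}\le4\|Ny\|_s^{s'}\le4m\OPT_{s'} .
\]
If $Nx=0$ we are done. Otherwise, apply Theorem \ref{thm:main} from $x$, with exponent $s'$ and additive error $\epsilon\|Nx\|_{s'}^{s'}/(4m)$. It returns a point of value at most $(1+\epsilon)\OPT_{s'}\le2\OPT_{s'}$ in $O(s'm^{(s'-2)/(3s'-2)}\log\frac{2m}\epsilon)$ solves. Start from the exact solution for $s=2$. If $p>2$, take this step for the exponents $p/2^j,\dots,p/2,p$, where $p/2^j\in(2,4]$. These exponents sum to at most $2p$, and $\frac{s-2}{3s-2}$ increases with $s$.
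\end{proof}

\end{document}
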